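\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{outline}{Outline}

\newcommand{\sRing}{\mathsf{sRing}}
\newcommand{\sNRing}{\mathsf{sNRing}}
\newcommand{\sMod}{\mathsf{sMod}}
\newcommand{\Ho}{\mathsf{Ho}}
\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator{\Hom}{Hom}

\title[A Short Proof of the Ghost Lemma]
{A Short Proof of the Ghost Lemma for Commutative Rings via the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
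  We give a short, self-contained proof of McCormick's ghost lemma for
  simplicial commutative algebras. The deepest ingredient of the
  original proof is a connectivity theorem quoted from Quillen. We
  prove the required connectivity directly, by one induction on the
  cycles of a functorial Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}
A map is called ghost if homology does not detect it. Such a map need
not be trivial, but a long enough composite of them often is, and
results of this kind are called ghost lemmas. The first is due to
Kelly \cite{Kelly} and concerns chain complexes. For simplicial
commutative algebras, with ghost maps defined by Andr\'e-Quillen
homology, McCormick \cite{McCormick} proved the following theorem and
used it to generalize Kunz's criterion for regularity.

\begin{introtheorem}[McCormick]\label{thm:intro-ghost}
  Let \(S\) be a connected augmented simplicial commutative algebra
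  over a field, with \(\pi_i(S)=0\) whenever \(i\ge 2^n\). Every
  composite \(R\to S\) of \(n\) or more ghost maps is nullhomotopic.
\end{introtheorem}

Our purpose is to give a simpler proof. As in \cite{McCormick}, the
plan is to factor the composite through \(J^{2^n}\), where \(J\) is
the augmentation ideal of a polynomial model of \(S\). This step turns
out to be formal. The substance of the theorem lies in the following
estimate.

\begin{introtheorem}[Quillen]\label{thm:intro-powers}
  Let \(A\) be an augmented simplicial algebra over a field which is a
  polynomial algebra in each degree, and let \(J\) be its augmentation
  ideal. If \(\pi_0(J)=0\), then \(\pi_i(J^s)=0\) for \(i<s\).
\end{introtheorem}

In \cite{McCormick} this is obtained by citing \cite[Theorem
6.12]{Quillen70}. Here we prove it, starting from the fact that the
Koszul complex on the variables of a polynomial ring resolves the
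ground field. That complex cannot be applied to \(A\) degreewise,
because the face maps of \(A\) need not preserve the span of the
variables. We therefore take the Koszul complex on \emph{all of
  \(J\)}. The larger complex is functorial, and the redundant
generators do no harm. Writing \(Z_{j,s}\) for its \(j\)-cycles with
coefficients in \(J^s\), we obtain exact sequences
\[
  0\longrightarrow Z_{j+1,s-1}\longrightarrow
  \Lambda^{j+1}J\otimes J^{s-1}\longrightarrow Z_{j,s}\longrightarrow 0
  \qquad (s\ge 1).
\]
Since \(Z_{0,s}=J^s\), Theorem~\ref{thm:intro-powers} follows by
induction on \(s\).

The resulting proof of Theorem~\ref{thm:intro-ghost} rests only on
textbook facts. It needs no spectral sequence, no connectivity theorem
for symmetric powers, and no formula for a simplicial homotopy.

Apart from \cite{McCormick}, the closest earlier work is the lifting
theorem of Kuhn and Pereira \cite{KP} for algebras in spectra, and the
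treatment of the Frobenius map in \cite{BILMP}. Remarks
\ref{rem:compare-quillen} and \ref{rem:compare-ghost} record what we
take from these and other sources, and where our argument departs from
them.

\begin{outline} There are three further sections.
  \begin{itemize}
  \item Section~\ref{sec:background} fixes definitions and collects
    standard facts.
  \item Section~\ref{sec:koszul} proves Theorem~\ref{thm:intro-powers}.
  \item Section~\ref{sec:ghost} proves Theorem~\ref{thm:intro-ghost}.
  \end{itemize}
\end{outline}

\section{Simplicial Algebras and Ghost Maps}\label{sec:background}
The facts recalled in this section can be found in \cite[I.1, I.4,
II.4]{Quillen67}, \cite[Section 4]{GS}, and \cite[Chapter 8]{Weibel}.

\begin{notation}\label{not:background}
  Fix a field \(k\). Algebras are commutative, and unadorned tensor
  products and exterior powers are taken over \(k\).
  \begin{itemize}
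  \item \(\sMod(k)\), \(\sRing(k)\), and \(\sNRing(k)\) are the
    categories of simplicial vector spaces, augmented simplicial
    algebras, and nonunital simplicial algebras. We identify the last
    two by sending an algebra to its augmentation ideal.
  \item A simplicial vector space \(V\) is \emph{\(s\)-connective} if
    \(\pi_i(V)=0\) for \(i<s\). An object of \(\sRing(k)\) is
    \emph{connected} if its augmentation ideal is \(1\)-connective.
  \item \([I,L]\) is the set of maps \(I\to L\) in the homotopy
    category \(\Ho(\sNRing(k))\). A map is \emph{nullhomotopic} if it
    equals the zero map in this set.
  \end{itemize}
\end{notation}

\begin{remark}\label{rem:connective}
  The long exact homotopy sequence and the K\"unneth isomorphism
  \(\pi_*(V\otimes W)\cong\pi_*(V)\otimes\pi_*(W)\) give two rules in
  \(\sMod(k)\).
  \begin{enumerate}
  \item[(a)] If \(V\) is \(s\)-connective and \(U\subseteq V\) is
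    \((s-1)\)-connective, then \(V/U\) is \(s\)-connective. In
    particular, quotients of \(1\)-connective objects are
    \(1\)-connective.
  \item[(b)] If \(V\) is \(s\)-connective and \(W\) is
    \(t\)-connective, then \(V\otimes W\) is \((s+t)\)-connective.
  \end{enumerate}
\end{remark}

\begin{remark}\label{rem:model}
  We use Quillen's model structures, in which weak equivalences and
  fibrations are those of the underlying simplicial sets. Every object
  is fibrant, and every surjection is a fibration. Every
  \(S\in\sRing(k)\) has a free resolution, so it is weakly equivalent
  to an object which is a polynomial algebra in each degree.
  Polynomial algebras may have infinitely many variables.
\end{remark}

The functor \(I\mapsto I/I^2\) from \(\sNRing(k)\) to \(\sMod(k)\) is
left adjoint to the functor which equips a simplicial vector space
with the zero multiplication. The latter preserves fibrations and weak
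equivalences, so this is a Quillen adjunction.

\begin{definition}\label{def:ghost}
  Let \(\AQ\) be the left derived functor of \(I\mapsto I/I^2\). The
  \emph{Andr\'e-Quillen homology} of \(I\) is
  \(\AQ_*(I)=\pi_*(\AQ(I))\). A map \(g\) in \(\Ho(\sNRing(k))\) is
  \emph{ghost} if \(\AQ_*(g)=0\).
\end{definition}

If \(M\in\sNRing(k)\) has zero multiplication, there are bijections
\begin{equation}\label{eq:adjunction}
  [I,M]\cong\Hom_{\Ho(\sMod(k))}(\AQ(I),M)
  \cong\prod_{i\ge 0}\Hom_k(\AQ_i(I),\pi_i(M)),
\end{equation}
natural in \(I\in\Ho(\sNRing(k))\). The first is the derived
adjunction. The second comes from the Dold-Kan correspondence, since a
complex over a field is homotopy equivalent to its homology.

\section{The Koszul Complex and Powers of the Augmentation Ideal}
\label{sec:koszul}
This section proves Theorem~\ref{thm:intro-powers}. The construction
and the lemma below concern ordinary algebras, with no simplicial
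structure.

\begin{construction}\label{con:koszul}
  Let \(A\) be an augmented \(k\)-algebra with augmentation ideal
  \(J\), and put \(J^0=A\). Let \(K\) be the Koszul complex of the
  multiplication map \(J\otimes A\to A\). Thus \(K\) is the exterior
  algebra over \(A\) on the free \(A\)-module \(J\otimes A\), so that
  \(K_j=\Lambda^jJ\otimes A\), and
  \[
    \partial(y_1\wedge\dots\wedge y_j\otimes a)
    =\sum_{i=1}^j(-1)^{i-1}\,
    y_1\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_j\otimes y_ia.
  \]
  We have \(J^sK_j=\Lambda^jJ\otimes J^s\) and
  \(\partial(J^sK)\subseteq J^{s+1}K\). For \(j,s\ge 0\), set
  \[
    Z_{j,s}=\{z\in\Lambda^jJ\otimes J^s\mid\partial z=0\}.
  \]
  In particular, \(Z_{0,s}=J^s\). The complex \(K\) and the spaces
  \(J^sK_j\) and \(Z_{j,s}\) are functorial in the augmented algebra
  \(A\).
\end{construction}

\begin{lemma}\label{lem:koszul}
  If \(A\) is a polynomial algebra, then for all \(j\ge 0\) and
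  \(s\ge 1\) the following sequence is exact:
  \begin{equation}\label{eq:koszul}
    0\longrightarrow Z_{j+1,s-1}\longrightarrow
    \Lambda^{j+1}J\otimes J^{s-1}\xrightarrow{\ \partial\ }
    Z_{j,s}\longrightarrow 0.
  \end{equation}
\end{lemma}

\begin{proof}
  Only surjectivity needs proof: we must show that every cycle in
  \(J^sK\) is the boundary of an element of \(J^{s-1}K\). After
  translating the variables by scalars, we have \(A=k[X]\) and
  \(J=(X)\).

  Let \(C\subseteq K\) be the Koszul complex on the variables, that
  is, the exterior \(A\)-algebra on the elements \(x\otimes 1\) with
  \(x\in X\). It is a resolution of \(k\), by \cite[Corollary
  4.5.5]{Weibel} if \(X\) is finite and by taking a filtered union in
  general. Its differential raises the polynomial degree of
  coefficients by exactly one. So a cycle whose coefficients are
  homogeneous of degree \(t\ge 1\) is the boundary of an element whose
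  coefficients are homogeneous of degree \(t-1\). Splitting into
  homogeneous parts, we find that every cycle in \(J^sC\) is the
  boundary of an element of \(J^{s-1}C\).

  It now suffices to show that \(K\), as a complex of \(A\)-modules,
  is a direct sum of shifted copies of \(C\). The elements
  \(u\otimes 1\), for monomials \(u\ne 1\), are an \(A\)-basis of
  \(K_1\). For each monomial \(u\) of degree at least two, choose a
  variable \(x\) dividing \(u\) and replace \(u\otimes 1\) by
  \[
    e_u=u\otimes 1-x\otimes (u/x).
  \]
  This is a unitriangular change of basis, and \(\partial e_u=0\).
  Hence \(K=\bigoplus_\omega C\wedge\omega\), where \(\omega\) runs
  over the exterior monomials in the \(e_u\), and
  \(\partial(c\wedge\omega)=\partial c\wedge\omega\) for \(c\in C\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-powers}]
  Apply Construction~\ref{con:koszul} in each simplicial degree. By
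  functoriality, \eqref{eq:koszul} is a sequence in \(\sMod(k)\). It
  is exact by Lemma~\ref{lem:koszul}, as exactness is checked one
  degree at a time.

  We show by induction on \(s\) that \(Z_{j,s}\) is \(s\)-connective
  for every \(j\ge 0\). For \(s=0\) the condition is empty, so let
  \(s\ge 1\). By induction, \(Z_{j+1,s-1}\) and \(J^{s-1}=Z_{0,s-1}\)
  are \((s-1)\)-connective. We now use Remark~\ref{rem:connective}.
  Since \(J\) is \(1\)-connective, so is \(J\otimes\Lambda^jJ\), and
  so is its quotient \(\Lambda^{j+1}J\). The middle term of
  \eqref{eq:koszul} is therefore \(s\)-connective by (b), and
  \(Z_{j,s}\) is \(s\)-connective by (a). The case \(j=0\) is the
  theorem.
\end{proof}

\begin{remark}\label{rem:compare-quillen}
  Theorem~\ref{thm:intro-powers} is a special case of Quillen's
  theorem \cite[Theorem 6.12]{Quillen70}, which allows more general
  ideals and is stated there without proof. A proof of the general
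  case, assembled from three chapters of Andr\'e's book \cite{Andre},
  is given in \cite[Section 3]{Faridian}; see also \cite[Proposition
  4.1.1]{BBST} for convergence in the setting of animated rings.
  Another route is to resolve \(A\) by symmetric algebras in a second
  simplicial direction and invoke the Dold-Puppe bound for symmetric
  powers \cite[Satz 12.1]{DP}. The induction above takes the place of
  both the resolution and that bound.

  Its ingredients are classical. Redundant generators are well known
  to split off from a Koszul complex, and the filtration of a Koszul
  complex by powers of the ideal appears in \cite[Chapter IV]{Serre}.
  Deducing connectivity from a functorial exact complex is a familiar
  method for symmetric powers, and it is used for Lie powers in
  \cite{IRS}. What we have not found in the literature is the use of
  the Koszul complex on all of \(J\), which makes this method apply
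  directly to \(J^s\).
\end{remark}

\section{The Ghost Lemma}\label{sec:ghost}
Two formal lemmas remain. The first will let each ghost map double the
exponent of \(J\), and the second will dispose of the inclusion
\(J^{2^n}\to J\). Neither has a cofibrancy hypothesis.

\begin{lemma}\label{lem:lift}
  Let \(g\colon I'\to I\) and \(u\colon I\to L\) be maps in
  \(\Ho(\sNRing(k))\). If \(g\) is ghost, then \(ug\) factors in
  \(\Ho(\sNRing(k))\) through the inclusion \(L^2\to L\).
\end{lemma}

\begin{proof}
  Let \(p\colon L\to L/L^2\) be the projection. Its target has zero
  multiplication, so \(g^*\colon[I,L/L^2]\to[I',L/L^2]\) is zero by
  \eqref{eq:adjunction}. Thus \(pug=0\). We may take \(I'\) to be
  cofibrant and represent \(ug\) by an algebra map \(v\). As \(p\) is
  a fibration, a homotopy from \(pv\) to \(0\) lifts to a homotopy
  from \(v\) to a map with image in \(\ker p=L^2\).
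\end{proof}

\begin{lemma}\label{lem:null}
  Let \(\phi\colon I\to J\) be a map in \(\sNRing(k)\) and let
  \(m\ge 1\). If \(I\) is \(m\)-connective and \(\pi_i(J)=0\) for
  \(i\ge m\), then \(\phi\) is nullhomotopic.
\end{lemma}

\begin{proof}
  For \(L\in\sNRing(k)\), let \(\tau L\subseteq L\) be the Eilenberg
  subcomplex: an element \(x\in L_q\) lies in \(\tau L\) if
  \(\theta^*x=0\) for every \(\theta\colon[i]\to[q]\) with \(i<m\).
  This is a simplicial ideal, functorial in \(L\). We compute its
  homotopy with the normalized complex, whose \(q\)th term is
  \(N_q=\bigcap_{r=1}^q\ker d_r\) and whose differential is \(d_0\).
  By definition, \(N_q(\tau L)\) is zero for \(q<m\) and is the space
  of cycles in \(N_m(L)\) for \(q=m\). For \(q>m\) it is all of
  \(N_q(L)\), because each \(\theta\) as above misses some vertex
  \(r\ge 1\), so that \(\theta^*\) factors through \(d_r\). Hence
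  \(\pi_i(\tau L)\) vanishes for \(i<m\) and maps isomorphically to
  \(\pi_i(L)\) for \(i\ge m\).

  It follows that \(\tau I\to I\) is a weak equivalence, and that its
  composite with \(\phi\) factors through \(\tau J\simeq 0\).
\end{proof}

We can now prove Theorem~\ref{thm:intro-ghost}. In the restatement
below, the ghost maps need only exist in the homotopy category, and
nothing is assumed about \(R\) or the intermediate algebras.

\begin{theorem}\label{thm:ghost}
  Let \(n\ge 0\), and let \(S\in\sRing(k)\) be connected, with
  \(\pi_i(S)=0\) whenever \(i\ge 2^n\). Every composite
  \(f\colon R\to S\) of \(n\) or more ghost maps in
  \(\Ho(\sRing(k))\) is nullhomotopic.
\end{theorem}

\begin{proof}
  By Remark~\ref{rem:model}, we may assume that \(S\) is polynomial in
  each degree. Let \(J\) be its augmentation ideal. Write the last
  \(n\) ghost factors of \(f\), as maps of augmentation ideals, in the
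  form
  \[
    I_n\xrightarrow{\ g_n\ }\cdots\xrightarrow{\ g_2\ }I_1
    \xrightarrow{\ g_1\ }I_0=J.
  \]
  We claim that for \(0\le i\le n\) the composite \(g_1\cdots g_i\)
  lifts in the homotopy category to a map \(u_i\colon I_i\to J^{2^i}\).
  Take \(u_0\) to be the identity. Given \(u_i\) with \(i<n\),
  Lemma~\ref{lem:lift} lifts \(u_ig_{i+1}\) to
  \((J^{2^i})^2=J^{2^{i+1}}\), which provides \(u_{i+1}\).

  Thus \(f\) factors through the inclusion \(J^{2^n}\to J\). The
  source of this inclusion is \(2^n\)-connective by
  Theorem~\ref{thm:intro-powers}, and \(\pi_i(J)=\pi_i(S)=0\) for
  \(i\ge 2^n\). By Lemma~\ref{lem:null} the inclusion is
  nullhomotopic, and hence so is \(f\).
\end{proof}

\begin{remark}\label{rem:base}
  McCormick notes at the end of \cite[Section 6]{McCormick} that \(k\)
  may be any simplicial ring, provided each \(\AQ(g_i)\) is assumed
  nullhomotopic. The same proof covers this variant.
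  Lemma~\ref{lem:lift} then needs only the first bijection in
  \eqref{eq:adjunction}, and Lemmas~\ref{lem:koszul} and
  \ref{lem:null} hold over any base. The modules \(\Lambda^jJ\) and
  \(J^s\) are degreewise free, so their tensor products are derived
  tensor products, for which Remark~\ref{rem:connective}(b) remains
  true \cite[II.6]{Quillen67}.
\end{remark}

\begin{remark}\label{rem:compare-ghost}
  The factorization through \(J^{2^n}\) is the strategy of
  \cite{McCormick}. For algebras over an operad in spectra it was
  obtained earlier by Kuhn and Pereira \cite[Theorem 3.10]{KP}. Their
  proof contains the adjunction and fiber sequence argument of
  Lemma~\ref{lem:lift}, in the case where \(u\) is the identity. That
  argument replaces the longest step in \cite[Section 6]{McCormick},
  the explicit conversion of a module homotopy into an algebra
  homotopy. The idea of finishing with Quillen's estimate and a
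  statement like Lemma~\ref{lem:null} comes from the proof of
  \cite[Theorem 2.1]{BILMP}. Donovan \cite{Donovan} uses the same
  estimate to prove convergence of the related Adams tower of a
  connected simplicial algebra.

  Both \cite{McCormick} and \cite{KP} lift each ghost map separately
  and then compose powers of the lifts. This requires suitable models
  for all the intermediate algebras, and it requires that taking
  powers respect homotopies. Allowing an arbitrary \(u\) in
  Lemma~\ref{lem:lift} removes both requirements: we work backwards
  from the target, and all the lifts land in ordinary powers of the
  single ideal \(J\).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Andre}
M.~Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Grundlehren
Math. Wiss., vol.~206, Springer, 1974.

\bibitem{BILMP}
M.~R. Ballard, S.~B. Iyengar, P.~Lank, A.~Mukhopadhyay, and
J.~Pollitz, \emph{High Frobenius pushforwards generate the bounded
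  derived category}, arXiv:2303.18085.

\bibitem{BBST}
B.~Bhatt, M.~Blickle, K.~Schwede, and K.~Tucker, \emph{\(F\)-finite
  schemes have a dualizing complex}, arXiv:2604.20005.

\bibitem{DP}
A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren.
  Anwendungen}, Ann. Inst. Fourier (Grenoble) \textbf{11} (1961),
201--312.

\bibitem{Donovan}
M.~Donovan, \emph{Connected simplicial algebras are Andr\'e-Quillen
  complete}, arXiv:1410.8244.

\bibitem{Faridian}
H.~Faridian, \emph{Quillen's fundamental spectral sequences
  revisited}, arXiv:2405.04709.

\bibitem{GS}
P.~Goerss and K.~Schemmerhorn, \emph{Model categories and simplicial
  methods}, Interactions between homotopy theory and algebra, Contemp.
Math., vol.~436, Amer. Math. Soc., 2007, pp.~3--49.

\bibitem{IRS}
S.~O. Ivanov, V.~Romanovskii, and A.~Semenov, \emph{A simple proof of
  Curtis' connectivity theorem for Lie powers}, arXiv:1912.03086.

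\bibitem{Kelly}
G.~M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc.
Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem{KP}
N.~J. Kuhn and L.~A. Pereira, \emph{Operad bimodules, and composition
  products on Andr\'e-Quillen filtrations of algebras},
arXiv:1602.06618.

\bibitem{McCormick}
D.~McCormick, \emph{A ghost lemma for commutative ring homomorphisms
  via Andr\'e-Quillen homology}, arXiv:2507.13988.

\bibitem{Quillen67}
D.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math.,
vol.~43, Springer, 1967.

\bibitem{Quillen70}
D.~Quillen, \emph{On the (co-)homology of commutative rings},
Applications of categorical algebra, Proc. Sympos. Pure Math.,
vol.~17, Amer. Math. Soc., 1970, pp.~65--87.

\bibitem{Serre}
J.-P. Serre, \emph{Alg\`ebre locale. Multiplicit\'es}, Lecture Notes
in Math., vol.~11, Springer, 1965.

\bibitem{Weibel}
C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge
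Stud. Adv. Math., vol.~38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
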